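\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rI}{\mathrm I}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cay}{cay}

\begin{document}

\title[Schubert vanishing: a short proof]{Schubert vanishing in probabilistic\\
polynomial time: a short proof}
\author{Claude}
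\date{Autonomous unpublished manuscript}

\begin{abstract}
Pak and Robichaux showed that, in classical types, a Schubert coefficient can be
tested for vanishing with one-sided error in $O(n^{4.5+\delta})$ arithmetic
operations. We give a short proof which starts from Kleiman's theorem, is the
same in all four types, and does not need fast matrix multiplication.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Schubert vanishing}\label{ss:intro-main}
A \emph{Schubert coefficient} is the number of flags which satisfy a given list
of generic incidence conditions. The \emph{Schubert vanishing problem} is to
decide whether there are no such flags. Pak and Robichaux \cite{PR25} solved it
by a randomized polynomial time algorithm. The purpose of this paper is to
prove their theorem more simply.

Let $\sG$ be one of the groups $\mathsf{SL}_n(\cc)$, $\mathsf{SO}_{2n+1}(\cc)$,
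$\mathsf{Sp}_{2n}(\cc)$, $\mathsf{SO}_{2n}(\cc)$, of type $A$, $B$, $C$, $D$
respectively. Fix opposite Borel subgroups $\sB$ and $\sB_-$, and let $\cW$ be
the Weyl group, with length function $\ell$ and longest element $w_\circ$. Put
$d:=\dim \sG/\sB=\ell(w_\circ)$. For $u\in\cW$ with a representative
$\dot u\in\sG$, the \emph{Schubert cell} $\Omega_u:=\sB_-\dot u\,\sB/\sB$ has
codimension $\ell(u)$. Its closure defines a class $\sigma_u\in H^*(\sG/\sB)$,
and these classes form a basis. The Schubert coefficients are
\[
c(u_1,\dots,u_k)\,:=\,[\sigma_{w_\circ}]\ \sigma_{u_1}\cdots\,\sigma_{u_k}\,.
\]
By the grading, this number is zero unless
\begin{equation}\label{eq:dim}
\ell(u_1)+\dots+\ell(u_k)\,=\,d.
\end{equation}
The $u_i$ are given as (signed) permutations. As in \cite{PR25}, we assume that
$k\le d$. Once identity elements are discarded, this follows
from~\eqref{eq:dim}.

\begin{thm}[Main theorem]\label{t:main}
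In each of the types $A,B,C,D$, Schubert vanishing is decidable in
probabilistic polynomial time. Namely, for every $0<\ve\le\frac13$ there is a
randomized algorithm which, given $u_1,\dots,u_k\in\cW$, performs
$O\big(n^4\log n\,\log\frac1\ve\big)$ arithmetic operations on integers with
$O(n^2\log n)$ bits, and returns

$\circ$ \ $0$ with probability $1$, \ when $c(u_1,\dots,u_k)=0$,

$\circ$ \ $1$ with probability greater than $1-\ve$, \ when $c(u_1,\dots,u_k)>0$.
\end{thm}

The bound in \cite[Thm~1.1]{PR25} is $O\big(n^{4.5+\delta}\log\frac1\ve\big)$,
for every fixed $\delta>0$. Our \emph{arithmetic operations} are addition,
subtraction, multiplication and comparison. In \S\ref{ss:field} we also prove
the bound of \cite{PR25} under the narrower convention that only field
operations and zero tests are allowed. Fast matrix multiplication is used there
and nowhere else.

The proof has three steps. A Schubert coefficient is positive exactly when a
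certain multiplication map into $\sG^k$ has dense image. Differentiating this
map gives a $d\times d$ determinant. We test the determinant at a random point
and modulo a random prime, by Gaussian elimination in which each row is stored
as one integer.

\subsection{Geometric background}\label{ss:intro-geo}
Tangent space tests for positivity are due to Belkale \cite{Bel06} for
Grassmannians, and to Purbhoo \cite[Cor.~2.6]{Pur06} and Belkale--Kumar
\cite{BK06} in general. Our Lemma~\ref{l:crit} is Purbhoo's criterion in dual
form, and we prove it in full. The route through a dominant map and its
differential is familiar from work on moment cones. See Vergne--Walter
\cite[\S7.2]{VW17}, and see \cite[\S7.3]{BDR25} for evaluation of such
differentials at random points.

The plan of testing Purbhoo's determinant by a random substitution belongs to
Pak and Robichaux \cite{PR24,PR25}, and we keep it. We also take from
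\cite{PR25} the use of the Cayley transform. That paper quotes the criterion,
works out $\mathsf{SL}$ and $\mathsf{SO}$ separately from tables of roots, and
reduces type $C$ to type $B$ by a theorem of Billey and Haiman \cite{BH95}.
Here one construction serves all four types.

More recently, Lam \cite[Thm~1.6 and \S3]{Lam26} expressed the type $A$
structure constants as ranks of matrices formed from the coefficients of a
related determinant. This gives another vanishing criterion in type $A$. Its
proof uses Kra\'skiewicz--Pragacz modules.

\subsection{Complexity background}\label{ss:intro-CS}
The exponent $4.5$ in \cite{PR25} comes from the recent bound
$\omega\le\frac94$ on the matrix multiplication exponent \cite{OAI26}, and from
the reduction of determinants to matrix products. Polynomial bit complexity is
proved there for a second implementation, whose integers have $O(n^3\log n)$
bits. We replace all of this by Lemma~\ref{l:elim}, and a single algorithm
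gives both bounds. We work in the usual arithmetic model
\cite[\S1.3]{GLS88}, and do not use division as a basic operation.

Both devices in our elimination are old. Reduction modulo a random prime
appears already in \cite{Sch80}. Storing a vector as one integer is
\emph{Kronecker substitution}, see \cite{DFS11} for its use over small finite
fields. L\"urwer-Br\"uggemeier and Ziegler \cite{LZ07} use it to multiply
integer matrices in quadratic time when division with remainder has unit cost.
We do not need that assumption, since all our quotients are small.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}\label{ss:prelim-not}
We write $[q]=\{1,\dots,q\}$ and $c=c(u_1,\dots,u_k)$. Let $m$ be the size of
the matrices in $\sG$, so that $m\le 2n+1$ and $2d\le m(m-1)$.

We use the standard realization of the classical groups, see e.g.\
\cite[\S2.4]{GW09}. In types $B,C,D$, put $x^*:=J^{-1}x^TJ$, where $J$ is
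antidiagonal. Its antidiagonal is $(1,\dots,1)$ in types $B,D$, and
$(1,\dots,1,-1,\dots,-1)$ in type $C$. Then $\sG$ is cut out of $\mathsf{SL}_m$
by $g^*=g^{-1}$, and its Lie algebra is given by $x^*=-x$. In all four types,
$\sB$, $\sB_-$, $\sT$ and $\sN$ consist of the upper triangular, lower
triangular, diagonal and upper unitriangular matrices in $\sG$, respectively.
Gothic letters denote Lie algebras.

\subsection{Generic translates}\label{ss:prelim-geo}
We need two classical facts from algebraic geometry. The first is the
enumerative meaning of Schubert coefficients.

\begin{thm}[Kleiman \cite{Kle74}]\label{t:Kle}
Assume \eqref{eq:dim}. For all $(g_1,\dots,g_k)$ in a dense open subset
of~$\sG^k$, the translates $g_1\Omega_{u_1},\dots,g_k\Omega_{u_k}$ have exactly
$c$ common points.
\end{thm}

This is often stated for the closures of the cells. The count is the same:
boundaries have larger codimension, so generically they contribute no points.

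\begin{thm}[{Jacobian criterion, see e.g.\ \cite[\S III.10]{Har77}}]\label{t:Jac}
A morphism of smooth irreducible complex varieties has dense image if and only
if its differential is onto at some point.
\end{thm}

\subsection{Random points and random primes}\label{ss:prelim-PIT}
The \emph{Schwartz--Zippel lemma} \cite{Sch80,Zip79} says that a nonzero complex
polynomial $f$ vanishes at a point with independent uniform coordinates in
$[q]$ with probability at most $(\deg f)/q$. \emph{Chebyshev's bound}
\cite[Thm~9]{HW08} says that the $q$-th prime is $O(q\log q)$.

\section{General setup}\label{s:setup}

Throughout this section we assume \eqref{eq:dim}.

\subsection{Root vectors}\label{ss:roots}
Let $\Phi_+$ and $\Phi_-$ be the sets of positive and negative roots, each of
size~$d$. We have $\fg=\ft\oplus\bigoplus_\alpha\cc E_\alpha$, where the root
vector $E_\alpha$ has one entry equal to $1$ and at most one other nonzero
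entry, equal to $\pm1$. These entries lie above the diagonal for
$\alpha\in\Phi_+$ and below it for $\alpha\in\Phi_-$, and different roots occupy
disjoint sets of positions. Hence the coefficient $[Z]_\beta$ of $E_\beta$ in
$Z\in\fg$ is an entry of the matrix $Z$, in a position which depends only
on~$\beta$. For $u\in\cW$, the set
\[
\Inv(u)\,:=\,\{\beta\in\Phi_-\,:\,u\beta\in\Phi_+\}
\]
has $\ell(u)$ elements.

\subsection{The Jacobian matrix}\label{ss:crit}
For $\rho=(\rho_1,\dots,\rho_k)\in\sN^k$, define a matrix $M(\rho)$ by
\begin{equation}\label{eq:M}
M(\rho)_{(i,\beta),\,\alpha}\,:=\,\big[\rho_i\,E_\alpha\,\rho_i^{-1}\big]_\beta\,,
\qquad i\in[k],\ \ \beta\in\Inv(u_i),\ \ \alpha\in\Phi_-\,.
\end{equation}
By \eqref{eq:dim}, its size is $d\times d$.

\begin{lemma}\label{l:crit}
We have $c>0$ if and only if $\det M(\rho)\ne0$ for some $\rho\in\sN^k$.
\end{lemma}

\begin{proof}
Put $\sB_i:=\dot u_i^{-1}\sB_-\dot u_i$, and consider the multiplication map
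\[
\mu:\ (\sB_1\times\dots\times\sB_k)\times\sN^k\times\sG\ \to\ \sG^k,\qquad
(b,\rho,g)\ \mapsto\ (b_1\rho_1g,\,\dots,\,b_k\rho_kg).
\]
Since $\sB=\sT\sN$ and $\sT\subset\sB_i$, we have
$\dot u_i\sB_i\sN=\sB_-\dot u_i\sB$. Thus $h_i\in\sB_i\sN g$ if and only if the
point $g^{-1}\sB$ lies in $(\dot u_ih_i)^{-1}\Omega_{u_i}$. So
$(h_1,\dots,h_k)$ is in the image of $\mu$ if and only if these $k$ translates
have a common point. By Theorem~\ref{t:Kle}, the image contains a dense open
set when $c>0$, and misses one when $c=0$. By Theorem~\ref{t:Jac}, we have
$c>0$ if and only if the differential of $\mu$ is onto at some point
$(b,\rho,g)$.

Every tangent vector at this point is the velocity of a curve
$\big(b_ie^{\tau X_i},\,e^{\tau Y_i}\rho_i,\,e^{\tau Z}g\big)$, with
$X_i\in\fb_i$, $Y_i\in\fn$ and $Z\in\fg$. Along this curve, the derivative of
the $i$-th component of $\mu$ at $\tau=0$ is
\[
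b_i\,\big(X_i+Y_i+\rho_iZ\rho_i^{-1}\big)\,\rho_i\,g.
\]
Therefore, the differential is onto if and only if the following map is onto:
\begin{equation}\label{eq:diff}
\fg\ \to\ \bigoplus_{i=1}^k\,\fg/(\fb_i+\fn),\qquad
Z\ \mapsto\ \big(\rho_iZ\rho_i^{-1}\big)_{i\in[k]}\,.
\end{equation}
The algebra $\fb_i$ is spanned by $\ft$ and the $E_\beta$ with
$u_i\beta\in\Phi_-$. So the root vectors missing from $\fb_i+\fn$ are those with
$\beta\in\Inv(u_i)$, and their coefficients are coordinates on the $i$-th
quotient. The map \eqref{eq:diff} kills every upper triangular $Z$. On the
remaining basis vectors $E_\alpha$, $\alpha\in\Phi_-$, its matrix is $M(\rho)$.
\end{proof}

\subsection{Main construction}\label{ss:constr}
For a strictly upper triangular matrix $x$, the \emph{Cayley transform} is
\begin{equation}\label{eq:cay}
\cay(x)\,:=\,(\rI+x)(\rI-x)^{-1}\,=\,2(\rI-x)^{-1}-\rI\,=\,\rI+2(x+x^2+\dots+x^{m-1}).
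\end{equation}
This is a bijection onto the upper unitriangular matrices, with inverse
$g\mapsto\rI-2(\rI+g)^{-1}$. Note that $\cay(x)^{-1}=\cay(-x)$. In types
$B,C,D$ we also have $\cay(x)^*=\cay(x^*)$, so $\cay(x)^*=\cay(x)^{-1}$ if and
only if $x^*=-x$. Thus $\cay(\fn)=\sN$ in every type.

Take $kd$ variables $t=(t_{i\gamma})$, where $i\in[k]$ and $\gamma\in\Phi_+$,
and put
\[
x_i:=\sum_{\gamma\in\Phi_+}t_{i\gamma}E_\gamma\,,\qquad
M_t:=M\big(\cay(x_1),\dots,\cay(x_k)\big),\qquad
\Delta(t):=\det M_t\,\in\,\zz[t].
\]

\begin{lemma}\label{l:poly}
The polynomial $\Delta$ is nonzero if and only if $c>0$. Moreover:
\begin{enumerate}
\item[(i)] $\deg\Delta\le m^3$,
\item[(ii)] $|\Delta(t)|\le(mq)^{m^3}$ for all $q\ge3$ and $t\in[q]^{kd}$,
\item[(iii)] $M_t$ can be computed from $t$ with $O(n^4)$ additions,
subtractions and multiplications.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{l:crit}, since $\cay(\fn)=\sN$. For the
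rest, note that each entry of $M_t$ is an entry of some product
$\cay(x_i)\,E_\alpha\cay(-x_i)$.

(i) By \eqref{eq:cay}, we have $\deg\Delta\le 2(m-1)d\le m^3$.

(ii) Put $R:=mq$, and let $\|\cdot\|$ be the largest sum of absolute values in
a row. This norm is submultiplicative, with $\|x_i\|\le R$ and
$\|E_\alpha\|\le2$. Thus $\|\cay(\pm x_i)\|\le1+2(R+\dots+R^{m-1})\le R^m$, and
\[
|\Delta(t)|\,\le\,d!\,\big(2R^{2m}\big)^d\,\le\,R^{(2m+2)d}\,\le\,R^{m^3}.
\]

(iii) Fix a row $(i,\beta)$, and let $(a,b)$ be the position with
$[Z]_\beta=Z_{ab}$. Let $y$ be the $a$-th row of $\cay(x_i)$, and let $z$ be the
$b$-th column of $\cay(-x_i)$. By \eqref{eq:cay}, each of them is found by
solving one unitriangular system, in $O(m^2)$ operations. Each entry
$yE_\alpha z$ of the row then takes $O(1)$ operations. The total over all rows
is $O\big(d(m^2+d)\big)=O(n^4)$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

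\subsection{Elimination with packed rows}\label{ss:elim}
Division with remainder is cheap when the quotient is small. If $0\le a<2^hb$,
we form $b,2b,\dots,2^{h-1}b$ by doubling, and subtract them from $a$ greedily,
largest first. This gives the quotient and the remainder in $O(h)$ arithmetic
operations. In particular, a ring operation in $\ff_p=\{0,\dots,p-1\}$ costs
$O(\log p)$, and an inversion by Euclid's algorithm costs $O(\log^2p)$.

\begin{lemma}\label{l:elim}
Let $p$ be a prime. A $d\times d$ matrix over $\ff_p$ can be tested for
singularity in $O\big(d^2\log(dp)+d\log^2p\big)$ arithmetic operations, on
integers with $O\big(d\log(dp)\big)$ bits.
\end{lemma}

\begin{proof}
Put $Q:=dp^2$ and compute $Q^2,\dots,Q^d$. Store each row as the integer whose
digits in base $Q$ are the entries of that row. For $r=d,d-1,\dots,1$, perform
the following round on the current $r$ rows, each of which has $r$ digits.

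Divide the $i$-th row by $Q^{r-1}$, to split it into its first digit $a_i$ and
its tail $V_i$. If $p$ divides every $a_i$, stop and report ``singular''.
Otherwise, reorder the rows so that $p\nmid a_1$. Extract the digits of $V_1$
from left to right, multiply each by $-a_1^{-1}$ in $\ff_p$, and let $P$ be the
integer with the resulting digits. The new rows are
\[
V_i\,+\,(a_i\bmod p)\,P,\qquad 2\le i\le r.
\]
If all $d$ rounds are completed, report ``nonsingular''.

A digit starts below $p$ and is increased at most $d-1$ times, each time by
less than $p^2$. So it stays below $Q$, and no carries occur. Read modulo $p$, a
round is therefore an ordinary step of Gaussian elimination, and the report is
correct. Each round uses one inversion in $\ff_p$, together with $O(d)$
arithmetic operations and $O(d)$ divisions with quotient less than $Q$. The
initial packing takes $O(d^2)$ operations. This gives the stated cost, and all
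integers have $O(d\log Q)$ bits.
\end{proof}

\subsection{Algorithm outline}\label{ss:alg}
Let $s$ be the least positive integer with $2^s>6m^3s$, and put $q:=2^s$. Then
$s=O(\log n)$ and $q=O(n^3\log n)$. One trial runs as follows, in every type.

\medskip
{\bf Input:} \ $u_1,\dots,u_k\in\cW$.
\begin{itemize}
\item List the sets $\Inv(u_i)$. If \eqref{eq:dim} fails, return $0$.
\item Choose $t\in[q]^{kd}$ and one of the first $q$ primes $p$, uniformly and
independently.
\item Compute $M_t$ over $\ff_p$, as in Lemma~\ref{l:poly}(iii).
\item Test this matrix for singularity, as in Lemma~\ref{l:elim}.
\end{itemize}

{\bf Output:} \ $0$ if the matrix is singular, and $1$ otherwise.

\subsection{Algorithm analysis and proof of Theorem~\ref{t:main}}\label{ss:analysis}
If $c=0$, then either \eqref{eq:dim} fails or $\Delta$ is the zero polynomial,
and the trial returns $0$.

Let $c>0$. The trial returns $0$ only if $\Delta(t)=0$, or if $p$ divides the
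nonzero integer $\Delta(t)$. By Lemma~\ref{l:poly}(i) and the Schwartz--Zippel
lemma, the first event has probability at most $m^3/q$. By
Lemma~\ref{l:poly}(ii), a nonzero $\Delta(t)$ has at most $m^3\log_2(mq)$ prime
divisors. Since $2m\le q$, the trial errs with probability at most
\[
\frac{m^3+m^3\log_2(mq)}{q}\ \le\ \frac{2m^3s}{q}\ <\ \frac13\,.
\]
Make $\lceil\log_3\frac1\ve\rceil$ independent trials, and return the largest
output. The error probability is then less than $\ve$.

It remains to bound the cost of a trial. Note that $kd\le d^2=O(n^4)$. A root
has at most two nonzero coordinates, so the sign of $u_i\beta$ is found in
$O(1)$ steps, and all sets $\Inv(u_i)$ in $O(n^4)$ steps. By Chebyshev's bound,
the first $q$ primes are $O(n^3\log^2n)$, so the sieve of Eratosthenes lists
them in $O(n^3\log^3n)$ steps, and $\log p=O(\log n)$. The random choices use
$(kd+1)s=O(n^4\log n)$ coin flips. The last two steps cost $O(n^4\log n)$ each,
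by Lemmas~\ref{l:poly}(iii) and~\ref{l:elim}. All integers have $O(n^2\log n)$
bits, so the same algorithm has polynomial bit complexity. \qed

\subsection{Counting field operations only}\label{ss:field}
Suppose now that the matrix must be handled by field operations and zero tests
alone. Omit the prime, and compute $M_t$ over $\zz$ in $O(n^4)$ operations by
Lemma~\ref{l:poly}(iii). Then finish as in \cite{PR25}. The rank of a
$d\times d$ rational matrix can be found with $O(d^{\omega+\delta/2})$ field
operations and zero tests \cite{IMH82}. The exponent $\omega$ is the same over
$\qq$ and $\cc$ \cite[\S15.3]{BCS97}, and $\omega\le\frac94$ \cite{OAI26}. A
trial now errs only when $c>0$ and $\Delta(t)=0$, with probability at most
$m^3/q<\frac13$. So the bound $O\big(n^{4.5+\delta}\log\frac1\ve\big)$ holds
under this convention as well.

\section{Final remarks}\label{s:finrem}

\subsection{}
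Like the exponent $4.5$ in \cite{PR25}, the exponent $4$ in
Theorem~\ref{t:main} counts operations on long numbers at unit cost. Packing
saves arithmetic operations but not bit operations, of which a trial uses at
most $n^{6+o(1)}$. We do not know how to reach the exponent $4.5$ under the
convention of \S\ref{ss:field} without the bound $\omega\le\frac94$.

\subsection{}
The prime is chosen at random because Theorem~\ref{t:Jac} is a statement in
characteristic zero, and does not prevent a fixed prime from dividing all
coefficients of $\Delta$. In type $A$, Hodges and Yin \cite[Thm~1.3]{HY26} have
recently shown that generic Schubert cells meet transversely in every
characteristic. The random prime lets us do without results of this kind.

\appendix
\section{Examples}\label{s:app}

We write out the matrix \eqref{eq:M} in two small cases. Below, $e_{ab}$ are
the matrix units, and $s_1,s_2$ are the simple reflections. In both cases,
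$\Inv(s_1)$ consists of the root in position $(2,1)$, and $\Inv(s_2)$ of the
root in position $(3,2)$.

\subsection{An $\mathsf{SL}_3$ example}
Order the columns as $e_{21},e_{31},e_{32}$. A factor $u_i=s_1$ gives the row
$(1,a_i,0)$ with $a_i=(\rho_i)_{23}$. A factor $u_i=s_2$ gives the row
$(0,-b_i,1)$ with $b_i=(\rho_i)_{12}$. For $(s_1,s_1,s_2)$ the determinant is
$a_2-a_1$, so $c>0$. For $(s_1,s_1,s_1)$ the last column is zero, so $c=0$.

\subsection{An $\mathsf{Sp}_4$ example}
Order the columns as $e_{21}-e_{43}$, $e_{32}$, $e_{31}+e_{42}$, $e_{41}$, and
put $a_i:=(\rho_i)_{34}=-(\rho_i)_{12}$. For $(s_1,s_2,s_2,s_2)$ we get
\[
M(\rho)\,=\,\begin{pmatrix}
1&0&(\rho_1)_{23}&(\rho_1)_{24}\\
0&1&2a_2&a_2^2\\
0&1&2a_3&a_3^2\\
0&1&2a_4&a_4^2
\end{pmatrix},\qquad
\det M(\rho)\,=\,2(a_3-a_2)(a_4-a_2)(a_4-a_3).
\]
Hence $c(s_1,s_2,s_2,s_2)>0$.

\end{document}
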